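\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\Pers}{\mathsf{Pers}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\rank}{rank}

\title{Computing Zigzag Vineyards by Moving Rows and Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey and Hou proved that the barcode of a zigzag filtration can be updated in
linear time under switches and in quadratic time under expansions and
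contractions. The difficult operations are the outward expansion and
contraction, which may alter linearly many columns of the associated boundary
matrix. We give a short proof of their theorem, based on the fact that these
alterations lie in a constant number of \emph{rows}. Any row of a matrix can be
carried to the top by adjacent swaps and discarded there, and any column can be
discarded at the right end. As a result, a single procedure performs all four
expansions and contractions. The proof is self-contained and includes the
reduction from zigzag to ordinary persistence.
\end{abstract}

\section{Introduction}

When a filtration varies over time, its barcodes trace out a \emph{vineyard}.
Cohen-Steiner, Edelsbrunner, and Morozov~\cite{CEM06} compute vineyards by
maintaining a reduced form of the boundary matrix. For a filtration of length
$m$, they repair it in $O(m)$ time when two consecutive simplices trade places.
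Zigzag filtrations~\cite{CdS10}, in which simplices may also be deleted, are
edited with eight operations~\cite{DH21}: four \emph{switches}, two
\emph{expansions}, and two \emph{contractions}. Dey and Hou~\cite{DH24} showed
that the barcode can be updated in $O(m)$ time for a switch and in $O(m^2)$
time for each of the other operations. The purpose of this paper is to prove
their theorem more simply.

The obstacle appears when the zigzag is converted into an ordinary filtration
by the {\sc FastZigzag} algorithm~\cite{DH22}, which makes a separate cell for
every occurrence of a simplex. An outward expansion cuts one occurrence into
two, and its cofaces must then be divided between the two new cells. This
\emph{adjacency change} can modify $\Theta(m)$ columns of the boundary matrix.
Reducing each of them again gives only a cubic bound.

Two ways around the obstacle are known. The proof in~\cite{DH24} works with
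up-down filtrations. It attaches and collapses an auxiliary cell, rewrites
representatives according to their dimension and type, develops a re-linking
algorithm for inward contraction, and uses the diamond algorithms of Maria and
Oudot~\cite{MO15}. More recently, Dey, Hou, and Morozov~\cite{DHM26} obtained
the same bounds for an $R=DV$ decomposition of the converted filtration, from
which zigzag representatives can be extracted~\cite{DHM25}. Their work is the
closest to ours. It handles six operations with the transpositions
of~\cite{CEM06}, using the fact that the cells inserted or removed by an inward
operation have no cofaces. This fails for the two outward operations, and each
of them receives an algorithm of its own.

Our proof needs no special treatment of the outward operations. However many
columns they modify, the old and new matrices coincide once at most four rows
and four columns are removed from each (Observation~\ref{obs:local}). Moreover,
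a reduced decomposition makes sense for any matrix, so the intermediate
matrices of an update need not come from filtrations. We may therefore move a
row without moving its column, regardless of faces and cofaces. A row is easy
to insert or delete at the top, a column is easy to insert or delete at the
right end, and either position is $O(m)$ swaps away.

The individual matrix steps are not new. The swaps are the row half and the
column half of the transposition in~\cite{CEM06}. Luo and Nelson~\cite{LN21}
permute rows and columns separately, and their cohomology update deletes rows
at the top and inserts a row $w$ by forming $wV$, as we do. In their setting
the surviving cells keep their boundaries. What we add is that these steps,
applied to arbitrary matrices, already resolve the adjacency change in
quadratic time. We also prove the conversion theorem of~\cite{DH22} directly,
so that neither $\Delta$-complexes nor diamond principles are needed.

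\section{Preliminaries}

All chains and matrices have coefficients in $\Z_2$. As in~\cite{DH24}, a
\emph{zigzag filtration} is a sequence of simplicial complexes
\[
\F:\ \varnothing=K_0\leftrightarrow K_1\leftrightarrow\cdots
\leftrightarrow K_m=\varnothing
\]
in which every arrow is the \emph{addition} ($\hookrightarrow$) or the
\emph{deletion} ($\hookleftarrow$) of one simplex. The arrow $x$ between
$K_{r-1}$ and $K_r$ has \emph{time} $t(x)=r$. The zigzag of homology groups
$\Hm_p(\F)$ is a direct sum of interval modules, and the multiset of intervals
is uniquely determined~\cite{CdS10,Gab72}. This multiset is the \emph{barcode}
$\Pers_p(\F)$, and $\Pers_*(\F)$ collects all dimensions. Apart from elementary
homological algebra, this is the only result we use without proof.

\subsection{Update operations}

Each of the following operations is allowed whenever its outcome is again a
zigzag filtration. Arrows that survive an operation keep their identity,
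although their times may change.

\medskip\noindent
A \emph{switch} exchanges two consecutive arrows that carry different
simplices. It is \emph{forward} if both are additions and \emph{backward} if
both are deletions. Otherwise it is \emph{outward} if the deletion moves
earlier and \emph{inward} if the deletion moves later.

\medskip\noindent
An \emph{inward expansion} and an \emph{outward expansion} replace one complex
$K$ of the filtration by
\[
K\hookrightarrow K\cup\{\sigma\}\hookleftarrow K
\qquad\text{and}\qquad
K\hookleftarrow K\setminus\{\sigma\}\hookrightarrow K,
\]
respectively. The \emph{inward} and \emph{outward contractions} are their
inverses.

\subsection{Reduced decompositions}\label{sec:red}

Write $A_j$ for column $j$ of a matrix $A$. The \emph{low} of a vector $v$,
denoted $\low(v)$, is the index of its last nonzero entry, with $\low(0)=0$.
Let $D$ be any matrix, not necessarily square, with $O(m)$ rows and columns. A
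\emph{reduced decomposition} of $D$ is an equation $R=DV$ in which $V$ is upper
triangular with unit diagonal and the nonzero columns of $R$ have distinct
lows. These columns are then linearly independent.

We store $R$ and $V$ as dense arrays, together with the lows of $R$. To
\emph{add column $j$ to column $k$}, for $j<k$, means to do so in both $R$ and
$V$. This takes $O(m)$ time and preserves both the equation and the shape of
$V$. We recall two standard facts~\cite{CEM06,ELZ02}.

\paragraph{Appending a column.}
When a column is appended to $D$, append it to $R$ and extend $V$ by a diagonal
$1$. While the last column of $R$ is nonzero and shares its low with an earlier
column, add that column to it. Every addition decreases the low, so this takes
$O(m^2)$ time. Appending the columns of $D$ one by one is the \emph{standard
reduction}, which takes $O(m^3)$ time.

\paragraph{Uniqueness of lows.}
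For $i\geq 1$, the number of $k\leq j$ with $\low(R_k)\geq i$ is the rank of
the submatrix of $R$ with rows $\geq i$ and columns $\leq j$. Since $V$ is
invertible and upper triangular, the corresponding submatrix of $D$ has the
same rank. Hence the lows of $R$ depend only on $D$.

\section{Matrix conversion and easier updates}

We first encode $\F$ in a matrix and show that a reduced decomposition of it
displays the barcode. We then treat the switches, leaving expansions and
contractions to Section~\ref{sec:exp}.

\subsection{Conversion to a matrix}

A \emph{cell} $c$ of $\F$ is one occurrence of a simplex $\sigma$. It consists
of an arrow $c^+$ that adds $\sigma$ and the next arrow $c^-$ that deletes
$\sigma$. We set $\dim c=\dim\sigma$ and call $c$ \emph{alive at $r$} if
$t(c^+)\leq r<t(c^-)$. Each facet (codimension-one face) of $\sigma$ is present
without interruption from before $c^+$ until after $c^-$. It therefore has
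exactly one cell $f$ with
\begin{equation}\label{eq:nest}
t(f^+)<t(c^+)<t(c^-)<t(f^-).
\end{equation}
Let $\partial c$ be the sum of these cells $f$. With this boundary, the cells
alive at $r$ span a copy of the simplicial chain complex $C(K_r)$. Every cell
is alive at some time, so $\partial\partial=0$. We extend the notation $c^\pm$
linearly to sums of cells.

\begin{definition}
Order the arrows of $\F$ by listing the additions in increasing time and then
the deletions in decreasing time. Let $M$ be the vector space with this ordered
basis, graded by $\deg c^+=\dim c$ and $\deg c^-=\dim c+1$. Define $D(\F)$ to be
the $m\times m$ matrix of the map $D:M\to M$ given by
\begin{equation}\label{eq:D}
Dc^+=(\partial c)^+,\qquad Dc^-=c^++(\partial c)^-.
\end{equation}
\end{definition}

The map $D$ lowers degree by one and satisfies $D^2=0$, and its matrix is
strictly upper triangular by~\eqref{eq:nest}. It is the boundary matrix of the
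coned filtration of~\cite{CEH09,DH22} with the cone vertex left out. We index
its rows and columns by arrows.

\subsection{Barcode and representatives from the matrix}

The next statement is due to Dey and Hou~\cite{DH22}. Our proof is a
chain-level form of the Mayer--Vietoris pyramid argument~\cite{CdSM09},
combined with the usual basis attached to a reduced
decomposition~\cite{dSMV11}.

\begin{proposition}\label{prop:bars}
Let $R=DV$ be a reduced decomposition of $D=D(\F)$. Pair the arrow $y$ with the
arrow $\low(R_y)$ whenever $R_y\neq0$. Then every arrow lies in exactly one
pair, and $\Pers_*(\F)$ consists of one interval for each pair: a pair
$\{u,v\}$ with $t(u)<t(v)$ gives $[t(u),t(v)-1]$ in dimension $\deg v-1$.
\end{proposition}

\begin{proof}
For $0\leq r\leq m$, let $P_r$ be the set of additions of time at most $r$, and
let $Q_r$ be the set of all arrows except the deletions of time at most $r$.
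Both are initial segments of our order, so they span subcomplexes of $M$. The
quotient $M_r=\langle Q_r\rangle/\langle P_r\rangle$ has the arrows of time
greater than $r$ as a basis. An addition at time $r$ gives a quotient map
$M_{r-1}\to M_r$, and a deletion gives an inclusion $M_{r-1}\leftarrow M_r$.
We obtain a zigzag $M_\bullet$ of chain complexes, directed like $\F$.

If $c$ is alive at $r$, then $c^+\in P_r$. By~\eqref{eq:D}, the rule
$c\mapsto c^-$ is thus an injective chain map $C(K_r)\to M_r$ that raises
degree by one. These maps commute with the arrows of the two zigzags. The
cokernel has as a basis the arrows $c^\pm$ of the cells with $t(c^+)>r$. Its
differential is~\eqref{eq:D} with $\partial$ replaced by the map $\partial'$
that omits all other cells. The cokernel is acyclic: a cycle $a^++b^-$
satisfies $b=\partial'a$, so it is the boundary of $a^-$. The long exact
homology sequence now gives
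\[
\Hm_p(\F)\cong\Hm_{p+1}(M_\bullet)\qquad\text{for all }p.
\]
In particular $M=M_0$ is acyclic, and so $\rank D=m/2$.

It remains to decompose $M_\bullet$. By uniqueness of lows, we may assume that
$R=DV$ comes from the standard reduction. That procedure only adds columns
with a common low, so all columns of $R$ and $V$ are homogeneous. Suppose that
$R_y\neq0$ and $x=\low(R_y)$. Since $DR_y=0$, column $x$ of $D$ lies in the
span of the earlier columns. The same then holds in $R$, which forces $R_x=0$.
Hence the pairs are disjoint. As there are $\rank D=m/2$ of them, they cover
all arrows.

For each such pair put $e_y=V_y$ and $e_x=R_y$, so that $De_y=e_x$ and
$De_x=0$. We have $\low(e_z)=z$ for every arrow $z$, so the vectors $e_z$ with
$z$ in an initial segment form a basis for the span of that segment.
Consequently $\{e_z: t(z)>r\}$ is a basis of $M_r$. A map of the zigzag sends
$e_z$ to $e_z$ if that vector is in the basis of its target, and to zero
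otherwise. Thus $M_\bullet$ is a direct sum of zigzags of complexes, one for
each pair. For a pair $\{u,v\}$ with $t(u)<t(v)$, the summand of $M_r$ is
acyclic when $r<t(u)$, is spanned by $e_v$ alone when $t(u)\leq r<t(v)$, and is
zero afterwards. Its homology is the interval module on $[t(u),t(v)-1]$ in
degree $\deg v$.
\end{proof}

\begin{remark}\label{rmk:rep}
The algorithm of~\cite{DH24} also keeps an \emph{up-down representative} of at
most three chains for each pair. Our proof does not use these, but they can be
read from $R$ and $V$. Given a pair with $x=\low(R_y)$, let $A^++B^-$ be the
part of $V_y$ of degree $\deg y$. It has low $y$. Its boundary
$(\partial A+B)^++(\partial B)^-$ is the part of $R_y$ of degree
$\deg y-1=\deg x$, and has low $x$. The representative is $(\partial A,A)$ if
both arrows are additions, $(B,\partial B)$ if both are deletions, and
$(\partial A+B,A,B)$ otherwise.
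\end{remark}

\subsection{Using the conversion for switches}\label{sec:switch}

We maintain a reduced decomposition of $D(\F)$. Each arrow has a record,
accessible by time and by matrix position, that holds its simplex, direction,
time, and position, and the other arrow of its cell. The barcode is stored as
the list of pairs of records from Proposition~\ref{prop:bars}. Each interval
can be read in constant time, and the list can be rebuilt from the lows in
$O(m)$ time.

\begin{proposition}\label{prop:swap}
Let $D$ be any matrix with $O(m)$ rows and columns. A reduced decomposition of
$D$ can be updated in $O(m)$ time when two adjacent rows, or two adjacent
columns, are swapped.
\end{proposition}

\begin{proof}
\emph{Rows $i$ and $i+1$.} Swap them in $R$ and leave $V$ alone. Only the
columns with low $i$ or $i+1$ can change their lows, and these lows stay in
$\{i,i+1\}$. There are at most two such columns. If their lows now coincide,
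their entries in the two rows must be $(0,1)$ and $(1,1)$, in some order.
Adding the left column to the right one makes the lows $i+1$ and $i$.

\emph{Columns $j$ and $j+1$.} Let $a=R_j$ and $b=R_{j+1}$. If the entry
$(j,j+1)$ of $V$ is $1$, clear it by adding column $j$ to column $j+1$. Then
replace $R$ by $RS$ and $V$ by $SVS$, where $S$ is the permutation matrix of
the swap. We have $RS=(DS)(SVS)$, and $SVS$ is upper triangular with unit
diagonal. The two columns of $R$ are now $(b,a)$ or $(a+b,a)$. In the second
case, if $\low(a)>\low(b)$, add column $j$ to column $j+1$ to obtain $(a+b,b)$.
In all cases the two lows end up as $\low(a)$ and $\low(b)$ in some order, so
the decomposition is reduced.
\end{proof}

A switch preserves the sequence of arrows of each simplex, and hence the cells.
It could violate~\eqref{eq:nest} only by exchanging $f^+$ with $c^+$, or $c^+$
with $c^-$, or $c^-$ with $f^-$. The middle exchange is not a switch, and the
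other two would leave a simplex without one of its facets. So a switch also
preserves $\partial$, and it affects $D(\F)$ only through the order of the
basis.

\paragraph{Outward/inward switch.}
The order among additions and the order among deletions are both unchanged, and
so is the matrix. We exchange the times of two records, which takes $O(1)$
time.

\paragraph{Forward/backward switch.}
Two adjacent basis elements trade places. We apply
Proposition~\ref{prop:swap} once to their rows and once to their columns, which
takes $O(m)$ time.

\section{Expansions and contractions}\label{sec:exp}

Let $\F'$ be obtained from $\F$ by any one of the four expansions and
contractions.

\paragraph{Adjacency change.}
Call a cell of $\F$ or $\F'$ \emph{affected} unless the same two arrows form a
cell in both filtrations. An inward operation creates or removes one cell. An
outward operation cuts one cell into two or joins two cells into one. In total,
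at most three cells are affected.

\begin{observation}\label{obs:local}
From each of $D(\F)$ and $D(\F')$, delete the rows and columns $c^+,c^-$ for
all affected cells $c$ of that filtration. The two remaining matrices are
equal.
\end{observation}

\begin{proof}
The remaining arrows are those of the common cells. They occur in the same
chronological order in $\F$ and $\F'$, and hence in the same matrix order.
By~\eqref{eq:nest} and~\eqref{eq:D}, the entries in rows $f^\pm$ and columns
$c^\pm$ depend only on the simplices of $f$ and $c$ and on the chronological
order of the arrows $f^\pm,c^\pm$.
\end{proof}

\begin{example*}
Suppose that an outward expansion cuts a cell $c_0$ into $c_1$ and $c_2$. Let
$c_0$ lie in the boundary of $g_1,g_2$, which occur before the cut, and of
$g_3,g_4$, which occur after it. The columns $g_i^+$ change only as follows,
and the columns $g_i^-$ change in the same way in the rows $c_k^-$:
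\[
\begin{array}{c|cccc}
 & g_1^+ & g_2^+ & g_3^+ & g_4^+\\ \hline
c_0^+ & 1&1&1&1
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{c|cccc}
 & g_1^+ & g_2^+ & g_3^+ & g_4^+\\ \hline
c_1^+ & 1&1&0&0\\
c_2^+ & 0&0&1&1
\end{array}
\]
Further cofaces would involve more columns but no more rows.
\end{example*}

\paragraph{Key idea for the computation.}
By Observation~\ref{obs:local}, it is enough to delete and insert single rows
and columns. The matrices met along the way need not be square, triangular, or
of square zero. This does no harm, because Proposition~\ref{prop:swap} assumes
none of these properties.

\begin{proposition}\label{prop:edit}
Let $D$ be any matrix with $O(m)$ rows and columns. A reduced decomposition of
$D$ can be updated in $O(m^2)$ time when an arbitrary row or column is inserted
or deleted at an arbitrary position.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:swap}, a row or column can be moved to any position in
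$O(m^2)$ time. We may therefore assume that it is the last column or the first
row.
\begin{itemize}
\item \emph{Inserting a last column.} This was done in Section~\ref{sec:red}.
\item \emph{Deleting the last column.} Delete the last column of $R$ and the
last row and column of $V$. The equation $R=DV$ survives because $V$ is upper
triangular.
\item \emph{Deleting the first row.} Delete the first row of $R$. A column with
its low in that row becomes zero, and the other nonzero columns still have
distinct lows.
\item \emph{Inserting a first row $w$.} Put the row $wV$ on top of $R$. The
columns that were nonzero still have distinct lows, all below the new row. Any
other column is now zero or $(1,0,\dots,0)^{\mathsf T}$. If there are columns
of the latter kind, add the leftmost one to each of the others, making them
zero.
\end{itemize}
Each case takes $O(m^2)$ time, including the resizing of the arrays.
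\end{proof}

\paragraph{Algorithm.}
The update is the same for all four operations:
\begin{enumerate}
\item Using Proposition~\ref{prop:edit}, delete the rows and columns $c^+,c^-$
for each affected cell $c$ of $\F$.
\item Using Proposition~\ref{prop:edit}, insert the rows and columns $c^+,c^-$
for each affected cell $c$ of $\F'$, taking their entries and relative
positions from $D(\F')$.
\end{enumerate}
We can now conclude the theorem of Dey and Hou~\cite{DH24}.

\begin{theorem}\label{thm:main}
After $O(m^3)$ preprocessing, the barcode of a zigzag filtration can be
maintained under any sequence of the eight operations. With $m$ denoting the
current length, the worst-case time is $O(1)$ for an outward or inward switch,
$O(m)$ for a forward or backward switch, and $O(m^2)$ for an inward or outward
expansion or contraction.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bars}, it suffices to maintain the records and a
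reduced decomposition of $D(\F)$. Every simplex has $O(\log m)$ vertices, since
all its faces are added in $\F$. With sorted vertex lists, any entry of $D(\F)$
can therefore be computed from the records in $O(\log m)$ time. For the
preprocessing, we build the records and the matrix and run the standard
reduction. The switches were treated in Section~\ref{sec:switch}.

For an expansion or contraction, a scan of the arrows finds the affected cells
and updates the records. This and the computation of the $O(m)$ new entries
take $O(m\log m)$ time. By Observation~\ref{obs:local}, the algorithm above
ends with a reduced decomposition of $D(\F')$. It applies
Proposition~\ref{prop:edit} four times per affected cell, hence at most twelve
times, and so takes $O(m^2)$ time.
\end{proof}

\begin{remark}
By Remark~\ref{rmk:rep}, the up-down representatives of~\cite{DH24} are
maintained as well. The matrix used in~\cite{DHM26} is $D(\F)$ with an extra
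first row and column for the cone vertex. That column is zero, and that row has
a $1$ exactly in the columns $c^-$ with $\dim c=0$. Our treatment of switches
and Observation~\ref{obs:local} apply unchanged to this matrix. The same
algorithm therefore gives the update bounds of~\cite{DHM26} over $\Z_2$.
\end{remark}

\section{Conclusion}

Each of the eight zigzag operations amounts to a bounded number of adjacent
swaps, insertions, and deletions of rows and columns in one matrix. Topology is
needed only to read the barcode from that matrix. Our analysis concerns dense
arrays and worst-case time, and it leaves two questions. (i)~How much fill-in
does moving a row to the top cause in the sparse matrices met in practice?
(ii)~If only the barcode is required, can expansions and contractions be done
in subquadratic time while switches remain linear?

\begin{thebibliography}{99}

\bibitem{CdS10}
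G.~Carlsson and V.~de~Silva.
Zigzag persistence.
\emph{Foundations of Computational Mathematics}, 10(4):367--405, 2010.

\bibitem{CdSM09}
G.~Carlsson, V.~de~Silva, and D.~Morozov.
Zigzag persistent homology and real-valued functions.
In \emph{Proc.\ 25th Symposium on Computational Geometry}, pages 247--256, 2009.

\bibitem{CEH09}
D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer.
Extending persistence using Poincar\'e and Lefschetz duality.
\emph{Foundations of Computational Mathematics}, 9(1):79--103, 2009.

\bibitem{CEM06}
D.~Cohen-Steiner, H.~Edelsbrunner, and D.~Morozov.
Vines and vineyards by updating persistence in linear time.
In \emph{Proc.\ 22nd Symposium on Computational Geometry}, pages 119--126, 2006.

\bibitem{dSMV11}
V.~de~Silva, D.~Morozov, and M.~Vejdemo-Johansson.
Dualities in persistent (co)homology.
\emph{Inverse Problems}, 27(12):124003, 2011.

\bibitem{DH21}
T.~K. Dey and T.~Hou.
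Updating barcodes and representatives for zigzag persistence.
arXiv:2112.02352, 2021.

\bibitem{DH22}
T.~K. Dey and T.~Hou.
Fast computation of zigzag persistence.
In \emph{Proc.\ 30th European Symposium on Algorithms}, 2022. arXiv:2204.11080.

\bibitem{DH24}
T.~K. Dey and T.~Hou.
Computing zigzag vineyard efficiently including expansions and contractions.
In \emph{Proc.\ 40th Symposium on Computational Geometry}, LIPIcs 293,
pages 49:1--49:15, 2024. arXiv:2307.07462.

\bibitem{DHM25}
T.~K. Dey, T.~Hou, and D.~Morozov.
Apex representatives.
In \emph{Proc.\ 41st Symposium on Computational Geometry}, LIPIcs 332,
article 40, 2025. arXiv:2502.17704.

\bibitem{DHM26}
T.~K. Dey, T.~Hou, and D.~Morozov.
Updating zigzag representatives efficiently.
arXiv:2607.16153, 2026.

\bibitem{ELZ02}
H.~Edelsbrunner, D.~Letscher, and A.~Zomorodian.
Topological persistence and simplification.
\emph{Discrete \& Computational Geometry}, 28(4):511--533, 2002.

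\bibitem{Gab72}
P.~Gabriel.
Unzerlegbare Darstellungen I.
\emph{Manuscripta Mathematica}, 6:71--103, 1972.

\bibitem{LN21}
Y.~Luo and B.~J. Nelson.
Accelerating iterated persistent homology computations with warm starts.
arXiv:2108.05022, 2021.

\bibitem{MO15}
C.~Maria and S.~Y. Oudot.
Zigzag persistence via reflections and transpositions.
In \emph{Proc.\ 26th ACM--SIAM Symposium on Discrete Algorithms},
pages 181--199, 2015.

\end{thebibliography}

\end{document}
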